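\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\mN}{\mathbb{N}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thmA}{Theorem}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}

\title[Standard systems via the Amitsur complex]{Standard systems of cell modules\\ via the Amitsur complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

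\begin{abstract}
We give a short proof of the classification, due to Coulembier and Zhang, of the parameters for which the cell modules of the partition, Brauer, walled Brauer, Temperley-Lieb and Jones algebras form a standard system. The difficult case of loop parameter zero is treated with a single complex, which inserts cups and is contracted by erasing them. We also show that multiplicities in cell filtrations are not well-defined for the excluded parameters, and we correct the classification at two points.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Homomorphisms and first extensions between the standard modules of a quasi-hereditary algebra run in one direction along a partial order. Dlab and Ringel showed in~\cite{DR} that much of the theory of these modules rests on this property alone. A family of modules which has it is called a {\em standard system}. The {\em cell modules} of a cellular algebra, in the sense of Graham and Lehrer~\cite{GL}, may or may not be such a family. When they are, the multiplicities in a cell filtration depend only on the filtered module.

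Hemmer and Nakano proved in~\cite{HN} that the Specht modules of a symmetric group form a standard system in characteristic at least~$5$. This was carried over to Brauer algebras in~\cite{HP}, and to partition algebras with non-zero loop parameter~$\delta$ in~\cite{HHKP}. In~\cite{CZ}, Coulembier and Zhang settled the question for five families of diagram algebras and every~$\delta$. Their proof develops a theory of Borelic pairs and base stratified algebras, and applies it to a cover of each diagram algebra. When $\delta=0$, the algebra and its cover are then compared through a series of diagram calculations.

The purpose of this note is to prove their result directly. We use neither covers nor the theory of stratified algebras, and we use no result from~\cite{CZ}. Beyond elementary homological algebra, the only input is textbook material on Specht modules. In particular, the case of the Hemmer-Nakano theorem that we need is proved along the way.

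\subsection{The main result}
Let $\kk$ be an algebraically closed field of characteristic $p\ge 0$ and take $\delta\in\kk$. Let $A$ be the partition algebra $\cP_n(\delta)$, the Brauer algebra $\cB_n(\delta)$, the Jones algebra $J_n(\delta)$ or the Temperley-Lieb algebra $\TL_n(\delta)$, with $n>1$, or the walled Brauer algebra $\cB_{r,s}(\delta)$, with $r,s\ge1$.

\begin{thmA}\label{Main}
The algebra $A$ is cellular, for the poset $(L,\le')$ of Section~\ref{SecCell}. The following statements are equivalent.
\begin{enumerate}
\item Both conditions in the table below are satisfied.
\item The cell modules form a standard system for $(L,\le')$.
\item The cell modules form a standard system for some partial order on $L$.
\item Multiplicities in cell filtrations of $A$-modules are well-defined.
\end{enumerate}
\begin{center}
{\rm
\begin{tabular}{|l|l|l|}
\hline
algebra $A$ & condition (C1) & condition (C2)\\ \hline\hline
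$\cP_n(\delta)$ & $p\notin\{2,3\}$, or $p=3$ and $n=2$ & $\delta\ne0$ if $n=2$\\ \hline
$\cB_n(\delta)$ & $p\notin\{2,3\}$, or $p=3$ and $n=2$ & $\delta\ne0$ if $n\in\{2,4\}$\\ \hline
$J_n(\delta)$ & $p\notin[3,n]$ if $n$ is odd, & $\delta\ne0$ if $n\in\{2,4\}$\\
 & $p\notin\{2\}\cup[3,n/2]$ if $n$ is even & \\ \hline
$\TL_n(\delta)$ & none & $\delta\ne0$ if $n\in\{2,4\}$\\ \hline
$\cB_{r,s}(\delta)$ & $p\notin\{2,3\}$, or $\max(r,s)<p$ & $\delta\ne0$ if $(r,s)\in\{(1,1),(2,2)\}$\\ \hline
\end{tabular}}
\end{center}
\end{thmA}

This will be proved in Sections~\ref{SecCell} and~\ref{SecProof}. Cellularity and the equivalence of (1) and (2) are \cite[Theorem~4]{CZ}, with two corrections. Here and below we refer to the arXiv version of that paper.
\begin{itemize}
\item The table in~\cite{CZ} excludes $\cB_{1,1}(\delta)$ when $p=2$. For $\delta\neq0$ this algebra is $\kk\times\kk$, so it has to be allowed.
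\item The order $\le'$ is the order $\le$ used in~\cite{CZ}, except for $J_n(0)$ with $n$ even and $p\ne2$. There, one label is moved to the top, which changes neither the cellular basis nor the cell modules. We show in Proposition~\ref{PropJones} that the statement for $\le$ is false in this case.
\end{itemize}

\subsection{Overview of the proof}
We realise $A$ as the endomorphism algebra of an object~$n$ in a category $\cD$ of diagrams. A cell module is the value at $n$ of a functor $\Delta$ on $\cD$. The $A$-module $P_m=\cD(m,n)$, for $m\le n$, is projective unless $m=0$ and $\delta=0$. Whenever it is projective we have
\begin{equation}\label{eqIntro}
\Hom_A(P_m,\Delta(n))\cong\Delta(m)\qquad\mbox{and}\qquad \Ext^1_A(P_m,\Delta(n))=0,
\end{equation}
and these two formulas reduce the theorem to a question about finite groups.

The main observation is that \eqref{eqIntro} survives for $m=0$ and $\delta=0$, apart from the Jones label just mentioned. Take for instance the Brauer algebra. Inserting a cup, with alternating signs, gives a complex $0\to\Delta(0)\to\Delta(2)\to\Delta(4)\to\Delta(6)$. It is exact, because erasing a cup from the first two points is a contraction. If $n\ge6$, its cohomology at $\Delta(2)$ and $\Delta(4)$ is precisely the obstruction to~\eqref{eqIntro}. This also explains the values $n=2,4$ in the table.

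\subsection{Relation to earlier work}
The cellularity of $A$ is due to \cite{GL, Xi, CDDM}, and our proof is the inflation argument of~\cite{KX}. The reduction to groups is the familiar argument of \cite{HP, HHKP}. The categorical setting and the idea of presenting $P_0$ by two projective modules are taken from~\cite{CZ}. Section~\ref{SecGroup} is a dimension shifting argument with permutation modules, for which we claim no originality.

The complex above is Amitsur's complex~\cite{Am} for the algebra object whose unit is the cup. Its first terms also occur in the construction of abelian envelopes of monoidal categories in~\cite{Co}. Other complexes of cups were used to compute the homology of Temperley-Lieb algebras in \cite{Sr, BBRS}. Higher extensions between cell modules of $\TL_n(0)$ were studied in~\cite{CE}, by means of $q$-Schur algebras. The new step here is to apply the Amitsur complex to the functors $\Delta$. This replaces the calculations in \cite[Section~9]{CZ}.

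\subsection{Structure of the paper}
Section~\ref{SecPrel} introduces the categories and the cell modules. Section~\ref{SecGroup} deals with the group algebras. In Section~\ref{SecExt} we compute extensions between cell modules. In Section~\ref{SecStand} we prove Theorem~\ref{Main} and justify the change of order.

\section{Preliminaries}\label{SecPrel}

Modules are finite dimensional left modules, unless stated otherwise, and $\mN=\{0,1,2,\ldots\}$.

\subsection{Standard systems}
A family of modules $\{\Theta(x)\}$, labelled by a finite poset, is a {\em standard system} if each $\End(\Theta(x))$ is a division ring and
$$\Hom(\Theta(x),\Theta(y))=0\;\mbox{ unless }x\le y,\qquad \Ext^1(\Theta(x),\Theta(y))=0\;\mbox{ unless }x<y.$$
In a {\em $\Theta$-filtration}, every section carries a label $x$ and is isomorphic to $\Theta(x)$. We say that {\em multiplicities are well-defined} if the number of sections with a given label depends only on the filtered module. In particular, this fails if two labels give isomorphic modules. The following lemma goes back to~\cite{DR}.

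\begin{lemma}\label{LemMult}
For a standard system, multiplicities are well-defined.
\end{lemma}
\begin{proof}
Let $x$ be a maximal label. Since $\Ext^1(\Theta(x),\Theta(y))=0$ for all $y$, the $m$ sections with label $x$ in a filtration of $M$ can be moved to the bottom, where they form a submodule $\Theta(x)^{\oplus m}$. Since $\Hom(\Theta(x),\Theta(y))=0$ for $y\ne x$, this submodule is the sum of the images of all morphisms $\Theta(x)\to M$. It is thus independent of the filtration. Factor it out and use induction on the number of labels.
\end{proof}

\subsection{Categories of diagrams}\label{SecCat}
A {\em diagram} $l\to m$ is a partition into {\em blocks} of a lower row of $l$ points and an upper row of $m$ points. Its {\em rank} is the number of blocks which meet both rows. The composite $fg$ is obtained by placing $f$ on top of $g$, with a factor $\delta$ for each component confined to the middle row. We write $f\otimes g$ for $f$ placed to the left of $g$, and $1_m$ for the identity of $m$. A {\em Brauer diagram} is one in which all blocks have two points.

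\subsubsection{} We have $A=\cD(n,n)$, where $\cD(l,m)$ is the space of morphisms $l\to m$ in one of the following $\kk$-linear categories.
\begin{itemize}
\item {\em Partition.} The set of objects is $\mN$ and the morphisms are spanned by all diagrams.
\item {\em Brauer.} The objects are the $m\in\mN$ with the parity of $n$, and we take all Brauer diagrams.
\item {\em Temperley-Lieb} and {\em Jones.} With the same objects, we take the Brauer diagrams which can be drawn without crossings in a rectangle, resp.\ in an annulus with the lower row on the inner circle.
\item {\em Walled Brauer.} We may assume $r\ge s$, and we set $n=r+s$. The set of objects is $r-s+2\mN$. In each row the first $r-s$ points are white, and the others are alternately black and white, starting with black. We take the Brauer diagrams in which two joined points have the same colour if and only if they lie in different rows. Moving the black points to the right gives the usual picture with a wall.
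\end{itemize}
Let $I$ be the set of objects $i\le n$. Set $\gamma=1$ in the partition case and $\gamma=2$ otherwise, and let $\eta:0\to\gamma$ be the diagram with one block. Let $f\mapsto f^\ast$ be the contravariant involution of $\cD$ which exchanges the two rows and, in the Jones case, also reverses each row.

\subsubsection{} We use three elementary properties of these categories.
\begin{enumerate}[(D1)]
\item Composition does not increase rank. The diagrams $i\to i$ of rank $i$ form a group $G_i$, which acts freely on the diagrams $i\to m$ of rank $i$. This group is $\mS_i$ in the partition and Brauer cases, and $\mS_{r-s+t}\times\mS_t$ for $i=r-s+2t$ in the walled case. It is cyclic of order $i$ in the Jones case if $i>0$, and trivial otherwise.
\item A diagram $l\to m$ of rank $i$ is a composite $uv$ of diagrams $v:l\to i$ and $u:i\to m$ of rank $i$ in $\cD$, obtained by cutting the $i$ blocks which meet both rows. The pair $(u,v)$ is unique up to replacing it by $(ug,g^{-1}v)$, with $g\in G_i$.
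\item If $m>0$ or $\delta\ne0$, there is $b_m\in\cD(m+\gamma,m)$ with $b_m(1_m\otimes\eta)=1_m$. Indeed, take $b_0=\delta^{-1}\eta^\ast$. For $m>0$ and $\gamma=2$, take $b_m=1_{m-1}\otimes\eta^\ast\otimes 1_1$. For $m>0$ and $\gamma=1$, let $b_m$ merge the last two strands.
\end{enumerate}

\subsubsection{} With this notation, the conditions in Theorem~\ref{Main} read as follows.
\begin{enumerate}[(C1)]
\item In the Jones case, $p$ divides no $|G_i|$ with $i\in I$. In the other cases, if $p\in\{2,3\}$, then no $G_i$ with $i\in I$ has a factor $\mS_m$ with $m\ge p$.
\item If $\delta=0$ and $0\in I$, then $n\ge3\gamma$.
\end{enumerate}

\subsection{Cellularity}\label{SecCell}
We orient the poset of a cell datum so that the error terms in the multiplication rule have larger labels.

\subsubsection{} Each $\kk G_i$ is cellular for $\ast$, with a poset $L_i$ and cell modules $S(i,\lambda)$. On $\mS_m$ the involution is inversion. We use the cell datum whose cell modules are the Specht modules $S^\lambda$ of~\cite{Ja}, with $\lambda\le\mu$ if and only if $\lambda\unrhd\mu$, see \cite{Mu} or \cite[Example~1.2]{GL}. For a product of two symmetric groups we use the product datum. On a cyclic group $\langle z\rangle$ of order $i$ in the Jones case, the involution is trivial. Write $z^i-1=\prod_{t=1}^i(z-\omega_t)$, with $\omega_1=1$. The elements $\prod_{l<t}(z-\omega_l)$, for $1\le t\le i$, form a cellular basis, and $z$ acts on the $t$-th cell module by $\omega_t$.

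\subsubsection{}\label{DefDelta} For $j\in I$, let $V_j(m)$ be the quotient of $\cD(j,m)$ by the span of the diagrams of rank less than $j$. By (D1) it is a free right $\kk G_j$-module. A $\kk G_j$-module $N$ defines a linear functor $\Delta_N$ from $\cD$ to vector spaces, by
$$\Delta_N(m)\;=\;V_j(m)\otimes_{\kk G_j}N.$$
It is exact in $N$. We have $\Delta_N(j)=N$, and $\Delta_N(m)=0$ for $m<j$.

Let $L=\{(i,\lambda)\,|\, i\in I,\ \lambda\in L_i\}$. We set $(i,\lambda)<(j,\mu)$ if $i>j$, or if $i=j$ and $\lambda<\mu$.

\begin{prop}\label{PropCell}
The algebra $A$ is cellular for $(L,\le)$, with cell modules $W(i,\lambda)=\Delta_{S(i,\lambda)}(n)$.
\end{prop}
\begin{proof}
Let $U_i$ be a set of representatives of the $G_i$-orbits of diagrams $i\to n$ of rank $i$. By (D2), the elements $ucv^\ast$ form a basis of $A$, where $i\in I$, $u,v\in U_i$ and $c$ runs over the cellular basis of $\kk G_i$. We have $(ucv^\ast)^\ast=vc^\ast u^\ast$. For a diagram $a\in A$, the product $au$ is a multiple either of a diagram of rank less than $i$, or of $u'g$ with $u'\in U_i$ and $g\in G_i$. The multiplication rule and the form of the cell modules thus follow from those of $\kk G_i$.
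\end{proof}

When $0\in I$, the set $L_0$ has one element and we write $W(0)=\cD(0,n)$ for its cell module.

\subsubsection{}\label{Exc} The {\em exceptional case} is the one where $A=J_n(0)$, $n$ is even and $p\ne2$. In that case write $G_2=\{1,\sigma\}$, and let $\eps\in L$ be the label of its sign module. Since $f\sigma=f$ for every diagram $f:2\to n$ of rank $0$, the basis elements $u(\sigma-1)v^\ast$ with label $\eps$ span an ideal, and
\begin{equation}\label{eqEps}
W(\eps)\;\cong\;\cD(2,n)(1-\sigma).
\end{equation}
Hence the same basis is cellular for the order $\le'$ in which $\eps$ is the largest label, and all other labels are compared as in $\le$. Outside the exceptional case, $\le'$ is just $\le$.

\section{The group algebras}\label{SecGroup}

\subsection{Specht modules}
Let $M^\lambda\supseteq S^\lambda$ be the permutation module of $\mS_m$ for a partition $\lambda$, and let $\lambda'$ be the conjugate partition. We need the following facts from \cite[Sections 13, 17 and 8]{Ja}, respectively.
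\begin{enumerate}[(S1)]
\item If $p\neq2$, then $\Hom(S^\lambda,M^\mu)=0$ unless $\lambda\unrhd\mu$, and $\Hom(S^\lambda,M^\lambda)\cong\kk$.
\item The module $M^\mu/S^\mu$ has a filtration with sections $S^\nu$, where $\nu\rhd\mu$. The module induced from $S^\mu$ to $\mS_{m+1}$ has a filtration whose sections are the $S^\nu$ with $\nu$ obtained by adding a box to $\mu$.
\item The dual of $S^\lambda\otimes\sgn$ is $S^{\lambda'}$.
\end{enumerate}

\begin{lemma}[Hemmer-Nakano]\label{LemHN}
If $p\notin\{2,3\}$, the Specht modules of $\mS_m$ form a standard system.
\end{lemma}
\begin{proof}
The conditions on homomorphisms follow from (S1).

Let $Y$ be a Young subgroup and $Y^+$ its subgroup of even permutations. As $p\ne2$, restriction embeds $H^1(Y,\sgn)$ in $\Hom(Y^+,\kk)$. The latter is zero, since $Y^+$ is generated by elements of order $2$ or $3$. Mackey's formula and Shapiro's lemma now give $\Ext^1(M^{\lambda'}\otimes\sgn,M^\mu)=0$, for all $\lambda$ and $\mu$.

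By (S2) and (S3), there is a surjection $M^{\lambda'}\otimes\sgn\to S^\lambda$ whose kernel $Q$ has a filtration with sections $S^\nu$, where $\nu\lhd\lambda$. Assume that $\lambda\rhd\mu$ does not hold. Then $\Hom(Q,M^\mu)=0$ by (S1), and therefore $\Ext^1(S^\lambda,M^\mu)=0$. We also have $\Hom(S^\lambda,M^\mu/S^\mu)=0$, by (S1) and (S2). Together these imply $\Ext^1(S^\lambda,S^\mu)=0$.
\end{proof}

\subsection{The condition on the characteristic}

\begin{prop}\label{PropGroup}
If {\rm(C1)} holds, the cell modules of each $\kk G_i$, $i\in I$, form a standard system for $L_i$, with endomorphism rings $\kk$. If {\rm(C1)} fails, then multiplicities in cell filtrations are not well-defined for some $\kk G_i$, $i\in I$.
\end{prop}
\begin{proof}
Assume (C1). Either $\kk G_i$ is semisimple, and its cell modules are the distinct simple modules, or Lemma~\ref{LemHN} applies. For a product of two symmetric groups we also use the K\"unneth formula.

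Assume that (C1) fails. In the Jones case some $z^i-1$ has a repeated root, so two cell modules are isomorphic. If $p=2$ and $m\ge2$, then $S^{(m)}\cong S^{(1^m)}$. If $p=3$ and $m\ge3$, we use that $S^{(2,1)}$ has a submodule $S^{(3)}$ with quotient $S^{(1^3)}$. By (S2), the module induced from $S^{(2,1)}$ to $\mS_m$ then has one Specht filtration in which the label $(m)$ occurs, and one in which it does not. For a product of two symmetric groups, tensor these examples with a Specht module of the other factor.
\end{proof}

\section{Extensions between cell modules}\label{SecExt}

\subsection{Reduction to the groups}

\begin{thm}\label{ThmExt}
Assume {\rm(C1)} and {\rm(C2)}. For $(i,\lambda),(j,\mu)\in L$ with $i\le j$, and $k\in\{0,1\}$, we have
$$\Ext^k_A(W(i,\lambda),W(j,\mu))\;\cong\;\begin{cases}\Ext^k_{\kk G_i}(S(i,\lambda),S(i,\mu))&\mbox{if }i=j,\\ 0&\mbox{if }i<j,\end{cases}$$
unless we are in the exceptional case with $k=1$, $i=0$ and $(j,\mu)=\eps$.
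\end{thm}

For the rest of this section we fix $(j,\mu)\in L$, and write $\Delta=\Delta_{S(j,\mu)}$ and $X=\Delta(n)=W(j,\mu)$. For each object $m$ we have the $A$-module $P_m=\cD(m,n)$ and the map
$$\theta_m:\;\Delta(m)\to\Hom_A(P_m,X),\qquad \theta_m(w)(f)=fw,$$
which is natural in $m$. The proof of the theorem begins with the easy values of $m$.

\begin{lemma}\label{LemProj}
Take $m\in I$, with $m>0$ or $\delta\neq0$. Then $P_m$ is projective and $\theta_m$ is bijective.
\end{lemma}
\begin{proof}
Both claims are clear for $m=n$ and pass to retracts. By (D3), $m$ is a retract of $n$.
\end{proof}

\begin{lemma}\label{LemEps}
In the exceptional case, $W(\eps)$ is projective, and $\Hom_A(W(\eps),X)=0$ unless $(j,\mu)=\eps$.
\end{lemma}
\begin{proof}
By \eqref{eqEps}, $W(\eps)$ is a direct summand of $P_2$, and $\Hom_A(W(\eps),X)$ is the $(-1)$-eigenspace of $\sigma$ in $\Delta(2)$. The $G_2$-module $\Delta(2)$ is zero if $j>2$, is $S(2,\mu)$ if $j=2$, and is the trivial module $\kk\eta$ if $j=0$.
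\end{proof}

\subsection{The Amitsur complex}
Throughout this subsection we assume that $0\in I$. We define $d_m\in\cD(m\gamma,(m+1)\gamma)$ by
$$d_m\;=\;\sum_{t=0}^m(-1)^t\;1_{t\gamma}\otimes\eta\otimes1_{(m-t)\gamma}.$$
In particular, $d_0=\eta$ and $d_1=\eta\otimes1_\gamma-1_\gamma\otimes\eta$. The terms of $d_{m+1}d_m$ cancel in pairs, so $d_{m+1}d_m=0$.

\begin{lemma}\label{LemExact}
The sequence
$0\to\Delta(0)\xrightarrow{d_0}\Delta(\gamma)\xrightarrow{d_1}\Delta(2\gamma)\xrightarrow{d_2}\Delta(3\gamma)\to\cdots$
is exact.
\end{lemma}
\begin{proof}
Define $\kappa:V_j((m+1)\gamma)\to V_j(m\gamma)$ on diagrams, by $\kappa(u)=u'$ if $u=\eta\otimes u'$, and $\kappa(u)=0$ if the first $\gamma$ upper points of $u$ do not form a block. This map commutes with the right action of $G_j$, so it passes to $\Delta$. The term $t=0$ of $d_m$ is undone by $\kappa$. The other terms leave the first $\gamma$ upper points in place, and do not affect whether they form a block. Hence $\kappa d_0=1$ and $\kappa d_m=1-d_{m-1}\kappa$ for $m>0$.
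\end{proof}

\begin{lemma}\label{LemPres}
The morphism $P_\gamma\to P_0$ given by $f\mapsto f\eta$ is surjective. Its kernel $K$ is $P_{2\gamma}d_1$, except in the Jones case, where $K=P_4d_1+P_2(1-\sigma)$ with $\sigma$ the generator of $G_2$.
\end{lemma}
\begin{proof}
The stated submodules lie in $K$, since $d_1\eta=0$ and $\sigma\eta=\eta$. Outside the Jones case, $\cD$ is closed under $\otimes$. With $b=b_n$ from (D3), all $u\in P_0$ and $f\in P_\gamma$ satisfy
$$b(u\otimes1_\gamma)\,\eta=u\qquad\mbox{and}\qquad b(f\otimes1_\gamma)\,d_1=b(f\eta\otimes1_\gamma)-f.$$
The first identity gives surjectivity. The second shows that $f\in P_{2\gamma}d_1$ if $f\eta=0$.

We reduce the Jones case to the Temperley-Lieb case. The two categories have the same diagrams of rank $0$. It thus suffices to show that every Jones diagram $2\to n$ of rank $2$ is congruent to a Temperley-Lieb diagram modulo $P_4d_1+P_2(1-\sigma)$. Such a diagram is obtained from a non-crossing matching $u:0\to n$ by removing an arc $\{a,c\}$ and joining the lower points $1,2$ to $a,c$. We denote it by $[u;a,c]$. Since $[u;c,a]=[u;a,c]\sigma$, we may assume $a<c$. If no arc of $u$ encloses $\{a,c\}$, this is a Temperley-Lieb diagram. Otherwise let $\{a',c'\}$, with $a'<a<c<c'$, be the closest enclosing arc. Removing both arcs and joining $1,2,3,4$ to $a,c,c',a'$ gives a Jones diagram $h$, with
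$$hd_1=[u;c',a']-[u;a,c].$$
We conclude by induction on the number of enclosing arcs.
\end{proof}

\begin{prop}\label{PropZero}
Assume that $\delta=0$ and that {\rm(C1)} and {\rm(C2)} hold. Then $\theta_0$ is bijective. Moreover, $\Ext^1_A(P_0,X)=0$ unless we are in the exceptional case with $(j,\mu)=\eps$.
\end{prop}
\begin{proof}
We have $3\gamma\le n$, so Lemma~\ref{LemProj} identifies $\Hom_A(P_{t\gamma},X)$ with $\Delta(t\gamma)$, for $t=1,2,3$. Since $P_\gamma\to P_0$ is surjective, $\Hom_A(P_0,X)$ embeds in the kernel of $d_1$ on $\Delta(\gamma)$. The composite of $\theta_0$ with this embedding is $d_0$, which is a bijection onto that kernel by Lemma~\ref{LemExact}. Hence $\theta_0$ is bijective.

As $P_\gamma$ is projective, the second claim states that every morphism $\phi:K\to X$ extends to~$P_\gamma$. The morphism $h\mapsto\phi(hd_1)$ is an element $w\in\Delta(2\gamma)$, and $d_2w=0$ because $d_2d_1=0$. By Lemma~\ref{LemExact}, $w=d_1v$ for some $v\in\Delta(\gamma)=\Hom_A(P_\gamma,X)$. So $v$ agrees with $\phi$ on $P_{2\gamma}d_1$. In the Jones case, (C1) gives $p\ne2$, and both morphisms vanish on $P_2(1-\sigma)\cong W(\eps)$ by Lemma~\ref{LemEps}. By Lemma~\ref{LemPres}, $v$ extends $\phi$.
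\end{proof}

\subsection{Proof of Theorem~\ref{ThmExt}}
By Lemma~\ref{LemProj} and Proposition~\ref{PropZero}, we have $\Hom_A(P_m,X)\cong\Delta(m)$ for all $m\in I$. Let $R$ be the kernel of $P_i\to V_i(n)$. By (D2), it is a sum of images of modules $P_l$ with $l<i\le j$. For these $\Delta(l)=0$, so $\Hom_A(R,X)=0$. Therefore
$$\Hom_A(V_i(n),X)\cong\Delta(i)\qquad\mbox{and}\qquad\Ext^1_A(V_i(n),X)\hookrightarrow\Ext^1_A(P_i,X).$$
The isomorphism is $G_i$-equivariant, and the last space is zero outside the case excluded in the theorem.

Take an exact sequence $0\to\Omega\to F\to S(i,\lambda)\to0$ with $F$ a free $\kk G_i$-module. Apply the exact functor $V_i(n)\otimes_{\kk G_i}-$, followed by $\Hom_A(-,X)$. By adjunction we obtain the exact sequence
\begin{multline*}
0\to\Hom_A(W(i,\lambda),X)\to\Hom_{\kk G_i}(F,\Delta(i))\to\Hom_{\kk G_i}(\Omega,\Delta(i))\\
\to\Ext^1_A(W(i,\lambda),X)\to\Ext^1_A(V_i(n)\otimes_{\kk G_i}F,X),
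\end{multline*}
whose last term vanishes outside the excluded case. Thus $\Ext^k_A(W(i,\lambda),X)$ is isomorphic to $\Ext^k_{\kk G_i}(S(i,\lambda),\Delta(i))$ for $k=0,1$. Finally, $\Delta(i)$ is $S(i,\mu)$ if $i=j$, and zero if $i<j$.
\qed

\section{Standard systems of cell modules}\label{SecStand}

\subsection{Proof of Theorem~\ref{Main}}\label{SecProof}
Cellularity was proved in Section~\ref{SecCell}. The implication $(2)\Rightarrow(3)$ is trivial and $(3)\Rightarrow(4)$ is Lemma~\ref{LemMult}.

\subsubsection{} We prove $(1)\Rightarrow(2)$. All cell modules have endomorphism ring $\kk$, by Theorem~\ref{ThmExt} and Proposition~\ref{PropGroup}. Consider homomorphisms and extensions from $W(x)$ to $W(y)$, with $x=(i,\lambda)$ and $y=(j,\mu)$. In the exceptional case, Lemma~\ref{LemEps} deals with $x=\eps$, and nothing is required when $x\ne y=\eps$. On all remaining pairs $\le'$ agrees with $\le$. If $i>j$, then $x<y$ and again nothing is required. If $i\le j$, the required vanishing follows from Theorem~\ref{ThmExt} and Proposition~\ref{PropGroup}.

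\subsubsection{} We prove $(4)\Rightarrow(1)$. If (C1) fails, Proposition~\ref{PropGroup} provides a $\kk G_i$-module $N$ with two cell filtrations having different multiplicities. By exactness, the same holds for the $A$-module $\Delta_N(n)$.

Now assume that (C1) holds and (C2) fails. Then $\delta=0$, $0\in I$ and $n\in\{\gamma,2\gamma\}$, and the table shows that $\kk G_n$ is semisimple. Let $T$ be the trivial $\kk G_\gamma$-module, which is a cell module. Since $\eta^\ast\eta=\delta=0$ and $g\eta=\eta$ for $g\in G_\gamma$, there are maps
$$\pi_m:\;\Delta_T(m)\to\cD(0,m),\qquad u\otimes1\mapsto u\eta,$$
natural in $m$. The map $\pi_n$ is surjective by Lemma~\ref{LemPres}. The maps $\pi_0$ and $\pi_\gamma$ are injective, as $\Delta_T(0)=0$ and $\pi_\gamma(1_\gamma\otimes1)=\eta$. By (D2), every diagram in $A$ of rank less than $n$ factors through $0$ or $\gamma$, so it annihilates $\ker\pi_n$. Hence $\ker\pi_n$ is a $\kk G_n$-module, and so a (possibly zero) direct sum of cell modules $W(n,\lambda)$. The cell module $\Delta_T(n)$ therefore has a second cell filtration, in which $W(0)$ is a section.
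\qed

\subsection{The order for the Jones algebra}
The proof of Theorem~\ref{Main} is complete. We end by showing that $\le'$ cannot be replaced by $\le$. The quotient $P_2/P_4d_1$ behind the next proposition is modelled on the affine Temperley-Lieb cell module without through lines of~\cite{GL2}.

\begin{prop}\label{PropJones}
In the exceptional case with $n\ge4$, we have $\Ext^1_A(W(0),W(\eps))\ne0$. Since $\eps$ is below the label of $W(0)$ in $\le$, the cell modules do not form a standard system for~$(L,\le)$.
\end{prop}
\begin{proof}
Draw each non-crossing matching $u$ in a disc, which it cuts into regions. Let $\rho$ be the linear map from $P_2$ to the vector space with basis the pairs (matching, region), defined as follows. It kills the diagrams of rank $0$, and it sends $[u;a,c]$ to $u$ together with the region which touches the boundary between $c$ and $c+1$ (modulo $n$).

We claim that $\rho(hd_1)=0$ for every Jones diagram $h:4\to n$. If $h$ has rank $4$, both terms of $hd_1$ give the same matching and the region between the two distinguished arcs. If $h$ joins the lower points $2,3$ or $4,1$, the two terms cancel. If $h$ joins $1,2$ or $3,4$, each term has rank $0$ or carries a factor $\delta=0$. This proves the claim.

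On the other hand, $\rho$ sends $[u;a,c](1-\sigma)$ to the difference of the two regions adjacent to the arc $\{a,c\}$. The regions and arcs of $u$ are the vertices and edges of a tree, so these differences, one for each arc, are linearly independent. Thus $\rho$ is injective on $P_2(1-\sigma)$, and Lemma~\ref{LemPres} gives
$$K\;=\;P_4d_1\,\oplus\,P_2(1-\sigma).$$
Take $X=W(\eps)$ and let $\phi:K\to X$ be the projection onto the second summand. An extension of $\phi$ to $P_2$ would be a non-zero $v\in\Delta(2)$ with $d_1v=0$. As $\Delta(0)=0$, this contradicts Lemma~\ref{LemExact}. Hence $\Ext^1_A(P_0,X)\ne0$, and $P_0=W(0)$.
\end{proof}

The summand $P_2(1-\sigma)$ is missing from the presentation of $W(0)$ used for the Jones algebra in \cite[Section~9.2]{CZ}, which accounts for the discrepancy with that paper.

\end{document}
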